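\documentclass{amsart}

\newcommand{\R}{{\mathbb R}}
\newcommand{\on}{\operatorname}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Energy identity without neck analysis]{Energy identity for approximations of harmonic maps without neck analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lamm's energy identity for the Sacks-Uhlenbeck and the biharmonic approximation of harmonic maps from a surface into an arbitrary closed manifold. The entropy condition forces the Hopf differentials to converge in $L^1$. An elementary estimate for Jacobians then shows that no energy remains once the bubbles have been subtracted.
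\end{abstract}

\maketitle

\section{Introduction}
Throughout this paper $(M^2,g)$ is a closed Riemannian surface and $N\subset\R^n$ is a closed submanifold, both smooth. Harmonic maps from $M$ to $N$ are the critical points of
\[
E(u)=\int_M|du|^2\,dv_g .
\]
The Palais-Smale condition fails for $E$. A standard remedy is to find critical points of a regularized functional and then to let the regularization disappear. Sacks \& Uhlenbeck \cite{SU} and Lamm \cite{L06} used, respectively,
\[
E_\alpha(u)=\int_M(1+|du|^2)^\alpha dv_g,\qquad
E_\eps(u)=\int_M(|du|^2+\eps|\Delta_gu|^2)\,dv_g ,
\]
where $\alpha>1$ and $\eps>0$. In both cases critical points of bounded energy subconverge to a harmonic map away from finitely many points, at which harmonic spheres split off. The energy identity says that these limits account for all of the energy. It is false in general \cite{LW15}, but Lamm \cite{L10} proved it under an entropy condition. Our purpose is to give a simpler proof of his result, which reads as follows.

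\begin{theorem}\label{main}
Let $u_\alpha\in C^\infty(M,N)$, $\alpha\to1$, be a sequence of critical points of $E_\alpha$ such that $E_\alpha(u_\alpha)$ is bounded and
\begin{equation}\label{ent}
\liminf_{\alpha\to1}\,(\alpha-1)\int_M(1+|du_\alpha|^2)^\alpha\log(1+|du_\alpha|^2)\,dv_g=0 .
\end{equation}
Then a subsequence $u_k=u_{\alpha_k}$ converges to a smooth harmonic map $u_\infty$, weakly in $W^{1,2}(M,N)$ and in $C^\infty_{\on{loc}}$ outside a finite set $\{x^1,\dots,x^l\}$.

For each $i$ there are finitely many non-constant smooth harmonic maps $\omega^{i,j}:S^2=\R^2\cup\{\infty\}\to N$, points $x_k^{i,j}\to x^i$ and radii $r_k^{i,j}\to0$ with the following properties. In conformal coordinates around $x^i$, the maps $u_k(x_k^{i,j}+r_k^{i,j}\,\cdot)$ converge to $\omega^{i,j}$ in $C^1_{\on{loc}}$ outside a finite subset of $\R^2$, and
\begin{gather}
\max\Big\{\frac{r_k^{i,j}}{r_k^{i,j'}},\frac{r_k^{i,j'}}{r_k^{i,j}},\frac{\on{dist}(x_k^{i,j},x_k^{i,j'})}{r_k^{i,j}+r_k^{i,j'}}\Big\}\to\infty\quad\text{for }j\ne j',\label{sep}\\
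(r_k^{i,j})^{1-\alpha_k}\to1,\label{rad}\\
E_{\alpha_k}(u_k)\to E(u_\infty)+\on{vol}(M)+\sum_{i,j}E(\omega^{i,j}).\label{id}
\end{gather}
\end{theorem}

\begin{theorem}\label{mainbi}
Let $u_\eps\in C^\infty(M,N)$, $\eps\to0$, be a sequence of critical points of $E_\eps$ such that $E_\eps(u_\eps)$ is bounded and
\begin{equation}\label{entbi}
\liminf_{\eps\to0}\ \eps\log\frac1\eps\int_M|\Delta_gu_\eps|^2\,dv_g=0 .
\end{equation}
Then the conclusions of Theorem \ref{main} hold for a subsequence $u_k=u_{\eps_k}$, with \eqref{rad} and \eqref{id} replaced by
\begin{equation}\label{idbi}
\frac{\eps_k}{(r_k^{i,j})^2}\to0,\qquad E_{\eps_k}(u_k)\to E(u_\infty)+\sum_{i,j}E(\omega^{i,j}).
\end{equation}
\end{theorem}

\begin{remark}
Using Struwe's monotonicity method, Lamm also showed that min-max constructions produce sequences satisfying \eqref{ent} and \eqref{entbi}. We do not revisit that result.
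\end{remark}

Let us recall the earlier proofs. The energy identity for harmonic maps is due to Jost \cite{J} and Parker \cite{P}. Ding \& Tian \cite{DT} extended it to maps with tension field bounded in $L^2$, and \cite{L10} follows their scheme. An induction reduces the problem to a single bubble. The energy that might be lost then lies on a neck, that is, a degenerating annulus. Its angular part is estimated by comparison with radial functions, and its radial part by a Pohozaev identity. Li \& Wang \cite{LW10} and Roberts \cite{R} refined this analysis and computed the loss, for $E_\alpha$ and $E_\eps$ respectively, when no entropy condition is imposed. Recently Li \& Qi \cite{LQ} treated the necks of both approximations by three-circle inequalities.

The proof below uses no necks, no angular or radial estimates and no reduction to one bubble. We subtract all bubbles from $u_k$ and show that the Hopf differential $\phi(v_k)$ of the remainder $v_k$ tends to zero in $L^1$. Up to lower order terms, Lemma \ref{key} states that
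\[
\int|\nabla v|^2\le C\int|\phi(v)|+C\Big(\int|\Delta v|\Big)^2 .
\]
Since $\Delta v_k$ is essentially quadratic in $\nabla v_k$, a disc on which $v_k$ has small energy $\delta>0$ gives $\delta\le C\delta^2$, unless a further bubble forms there. The only results on harmonic maps and their approximations that we quote are Theorems \ref{SUthm} and \ref{Lthm}, on which the earlier proofs also rest. In contrast to \cite{LW10,R,LQ}, we obtain no information about the shape of the necks.

Several of the ideas are borrowed. Subtracting bubbles and locating the next one with a concentration function is the method of Struwe \cite{S} and Brezis \& Coron \cite{BC}, and the splitting \eqref{split} is of Brezis-Lieb type \cite{BL}. The conservation laws behind \eqref{dbar} and the use of the entropy to bound the concentration radius appear in \cite{L10}. Energy identities were derived from control of the Hopf differential, by way of neck estimates, by Colding \& Minicozzi \cite{CM}, Lamm \& Sharp \cite{LS} and Wang, Wei \& Zhang \cite{WWZ}. The Jacobian estimate \eqref{jac} is a close relative of inequalities of Maz'ya \& Shaposhnikova \cite{MS} and Stolyarov \cite{St}, and we claim no novelty for it. What we contribute is the observation that this estimate makes the method of \cite{S,BC} applicable here.

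In section 2 we prove Theorem \ref{main}. The decisive step, Proposition \ref{bubbles}, uses only three properties (A), (B), (C) of the sequence. In section 3 we check them for the biharmonic approximation.

The letters $c,C$ denote positive constants independent of $k$, and $E(u,U)$ is the energy of $u$ on $U$. Covariant derivatives are written $\nabla_g$. In a conformal coordinate $z$ the symbols $\nabla$, $\on{div}$, $\Delta$ are Euclidean, and $\phi(u)=u_z\cdot u_z$, where the dot product is extended complex bilinearly.

\section{The Sacks-Uhlenbeck approximation}

Choose $\alpha_k\to1$ realizing the lower limit in \eqref{ent}, and put $e_k=1+|du_k|^2$ and $w_k=e_k^{\alpha_k-1}$. The Euler-Lagrange equation is
\begin{equation}\label{EL}
\on{div}_g(w_k\nabla_gu_k)\perp T_{u_k}N .
\end{equation}

\subsection{Small energy estimates and the concentration radius}
We need the following results of \cite{SU} (Main Estimate 3.2, Theorems 3.3 and 3.6, Corollary 1.7).

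\begin{theorem}\label{SUthm}
There are $\delta_0,C>0$ such that the following holds.

\textup{(a)} If $u$ is a smooth critical point of $E_\alpha$, and $\alpha-1$, $r$ and $E(u,B_{2r}(x))$ are less than $\delta_0$, then
\[
r\|du\|_{L^\infty(B_r(x))}+r^{3/2}\|\nabla_gdu\|_{L^4(B_r(x))}\le CE(u,B_{2r}(x))^{1/2}.
\]

\textup{(b)} A harmonic map of finite energy from a punctured disc to $N$ extends smoothly to the disc. A non-constant harmonic map $\omega:S^2\to N$ satisfies $\phi(\omega)=0$ and $E(\omega)\ge\delta_0$.
\end{theorem}

For fixed $r$, Schauder theory upgrades (a) to bounds for all derivatives on $B_{r/2}(x)$, uniformly in $\alpha$.

The entropy condition provides a radius at which (a) applies everywhere. Set
\[
H_k=(\alpha_k-1)\int_Me_k^{\alpha_k}\log e_k\,dv_g,\quad
\theta_k=\sqrt{H_k+\alpha_k-1},\quad
\rho_k=\exp\Big(-\frac{\theta_k}{\alpha_k-1}\Big).
\]
Then $\theta_k\to0$ and $\rho_k\to0$.

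\begin{lemma}\label{radius}
For large $k$ we have $\|du_k\|_{L^\infty}+\|\nabla_gdu_k\|_{L^2}\le C/\rho_k$. Moreover $w_k\to1$ uniformly on $M$.
\end{lemma}

\begin{proof}
Wherever $e_k>1/\rho_k$ we have $(\alpha_k-1)\log e_k>\theta_k$. Hence, for all $x\in M$,
\[
E(u_k,B_{2\rho_k}(x))\le C\rho_k+H_k/\theta_k\le C\rho_k+\theta_k\to0 .
\]
Theorem \ref{SUthm}(a) gives the $L^\infty$ bound and, by H\"older's inequality,
\[
\int_{B_{\rho_k}(x)}|\nabla_gdu_k|^2\le C\rho_k^{-2}E(u_k,B_{2\rho_k}(x)).
\]
Summing over a cover with bounded overlap gives the $L^2$ bound. Finally,
$1\le w_k\le(C\rho_k^{-2})^{\alpha_k-1}=C^{\alpha_k-1}\exp(2\theta_k)\to1$.
\end{proof}

We now set up the blow-up in the usual way. Pass to a subsequence along which the measures $|du_k|^2dv_g$ converge weakly, and let $x^1,\dots,x^l$ be the atoms of the limit with mass at least $\delta_0$. Theorem \ref{SUthm}(a) applies on a fixed ball around every other point. So a subsequence converges in $C^\infty_{\on{loc}}(M\setminus\{x^1,\dots,x^l\})$ and, the energy being bounded, weakly in $W^{1,2}$. The limit $u_\infty$ is harmonic by \eqref{EL}, and it is smooth on $M$ by Theorem \ref{SUthm}(b).

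Choose disjoint closed conformal discs around the points $x^i$. We fix one of them and identify it with the closure of the unit disc $D$, so that $x^i=0$ and $g=\lambda|dz|^2$. A \emph{scale} $\gamma$ is a sequence of maps $\gamma_k(x)=x_k+r_kx$ with $x_k\to0$ and $0<r_k\to0$. Two scales are \emph{separated} if their centres and radii satisfy \eqref{sep}. Our sequence has the following properties.
\begin{itemize}
\item[(A)] $\on{div}(\nabla u_k+Z_k)\perp T_{u_k}N$ on $D$, where $Z_k$ is smooth and $\|Z_k\|_{L^2(D)}\to0$.
\item[(B)] For every scale $\gamma$, every subsequence of $u_k\circ\gamma_k$ has a subsequence converging in $C^1_{\on{loc}}$ outside a finite subset of $\R^2$.
\end{itemize}
For (A) take $Z_k=(w_k-1)\nabla u_k$. For (B) apply the argument of the previous paragraph to $u_k\circ\gamma_k$. Theorem \ref{SUthm}(a) gives local $W^{2,4}$ bounds outside a finite set, and $W^{2,4}$ embeds compactly into $C^1$.

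Let $P(y)$ be the orthogonal projection onto $T_yN$, extended smoothly to $y\in\R^n$. For $p=(p_1,p_2)\in(\R^n)^2$ put $\Gamma(y,p)=\sum_idP_y(p_i)p_i$, so that the harmonic map equation is $\Delta u=\Gamma(u,\nabla u)$. Applying the product rule to $P(u_k)\on{div}(\nabla u_k+Z_k)=0$ we get
\begin{equation}\label{PS}
\Delta u_k=\Gamma(u_k,\nabla u_k)+h_k+\on{div}X_k,\qquad\|h_k\|_{L^1(D)}+\|X_k\|_{L^2(D)}\to0,
\end{equation}
with $h_k=\nabla(P(u_k))\cdot Z_k$ and $X_k=-P(u_k)Z_k$. The equation and both norms are invariant under rescaling. Thus a limit $\omega$ in (B) is a $C^1$ weak solution, hence a smooth harmonic map, outside a finite set. It has finite energy and so extends to $S^2$. If $\omega$ is non-constant, we call $(\gamma,\omega)$ a \emph{bubble}.

\subsection{Convergence of the Hopf differential}
The third property is
\begin{itemize}
\item[(C)] $\phi(u_k)\to\phi(u_\infty)$ in $L^1(D)$.
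\end{itemize}
For both approximations it comes from the next lemma.

\begin{lemma}\label{hopf}
Let $u_k$ converge in $C^1_{\on{loc}}(\overline D\setminus\{0\})$ to a smooth harmonic map $u_\infty$ on $\overline D$. Suppose that there are smooth functions $\psi_k,\tau_k$ and numbers $0<\rho_k\to0$ with
\begin{gather}
\partial_{\bar z}\psi_k=-\tfrac14\lambda\,\partial_z\tau_k,\label{dbar}\\
\|\psi_k-\phi(u_k)\|_{L^1(D)}+\rho_k\|\nabla\tau_k\|_{L^1(D)}+\log(1/\rho_k)\|\tau_k\|_{L^1(D)}\to0 .\label{small}
\end{gather}
Then \textup{(C)} holds.
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(D)$ equal $1$ near $0$. It suffices to show that $F_k=\chi(\psi_k-\phi(u_\infty))$ tends to zero in $L^1(D)$. Since $\phi(u_\infty)$ is holomorphic, $\partial_{\bar z}F_k=\partial_z\sigma_k+R_k$, where $\sigma_k=-\frac14\chi\lambda\tau_k$ and
\[
R_k=\tfrac14\tau_k\,\partial_z(\chi\lambda)+(\psi_k-\phi(u_\infty))\,\partial_{\bar z}\chi\to0\quad\text{in }L^1(D).
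\]
Put $K=1/(\pi z)$ and $K_k=\bar z/(\pi(|z|^2+\rho_k^2))$. By the Cauchy formula,
\[
F_k=(K-K_k)*\partial_z\sigma_k+(\partial_zK_k)*\sigma_k+K*R_k .
\]
The three kernels have $L^1(B_2)$ norms at most $C\rho_k$, $C\log(1/\rho_k)$ and $C$, respectively. Young's inequality and \eqref{small} finish the proof.
\end{proof}

To apply the lemma we take $\rho_k$ as in section 2.1 and
\[
\psi_k=w_k\phi(u_k),\qquad\tau_k=(\alpha_k-1)\int_1^{e_k}(s-1)s^{\alpha_k-2}\,ds .
\]
Omitting the index $k$, we have by \eqref{EL}
\[
0=\big((wu_z)_{\bar z}+(wu_{\bar z})_z\big)\cdot u_z=(w\phi(u))_{\bar z}+|u_z|^2w_z .
\]
As $|u_z|^2=\frac14\lambda(e-1)$, this is \eqref{dbar}. Furthermore $0\le\tau_k\le(\alpha_k-1)e_k^{\alpha_k}$ and $|\nabla\tau_k|\le C(\alpha_k-1)w_k|du_k||\nabla_gdu_k|$. By Lemma \ref{radius} the three terms in \eqref{small} are therefore bounded by $C\|w_k-1\|_{L^\infty}$, $C(\alpha_k-1)$ and $C\theta_k$. This proves (C).

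\subsection{Estimate for almost conformal maps}
The following inequality takes the place of the neck analysis. It holds for arbitrary maps into $\R^n$.

\begin{lemma}\label{key}
Let $v,f,X$ be smooth on $\overline{B_2}\subset\R^2$, with $v$ taking values in $\R^n$ and $\Delta v=f+\on{div}X$. Then
\[
\int_{B_1}|\nabla v|^2\le C\Big(\|\phi(v)\|_{L^1(B_2)}+\|f\|_{L^1(B_2)}^2+\|X\|_{L^2(B_2)}^2+\|\nabla v\|_{L^1(B_2)}^2\Big),
\]
where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
We may assume that $v$ has mean zero. Fix $\eta\in C_c^\infty(B_2,[0,1])$ with $\eta=1$ on $B_1$. Then $\Delta(\eta v)=F+\on{div}(\eta X)$, where $F=\eta f-\nabla\eta\cdot X+2\nabla\eta\cdot\nabla v+v\Delta\eta$. By the Poincar\'e inequality,
\[
\|F\|_{L^1}\le C(\|f\|_{L^1}+\|X\|_{L^2}+\|\nabla v\|_{L^1}).
\]
With $G=\frac1{2\pi}\log|x|$ we have $\nabla(\eta v)=a+b$, where $a=(a_1,a_2)=\nabla G*F$ and $b=\nabla G*\on{div}(\eta X)$. Plancherel's theorem gives $\|b\|_{L^2}\le\|X\|_{L^2}$.

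The exterior product of $\R^n$ is antisymmetric, so
\[
a_1\wedge a_2(x)=\frac1{8\pi^2}\iint\frac{\det(x-y,x-y')}{|x-y|^2|x-y'|^2}\,F(y)\wedge F(y')\,dy\,dy' .
\]
For $y\ne y'$ the complex substitution $x=y+(y'-y)\zeta$ shows that
\[
\int_{\R^2}\frac{|\det(x-y,x-y')|}{|x-y|^2|x-y'|^2}\,dx=\int_{\R^2}\frac{|\on{Im}\zeta|}{|\zeta|^2|\zeta-1|^2}\,d\zeta .
\]
This number is independent of $y,y'$. It is finite because the integrand is $O(|\zeta|^{-1})$ near $0$, $O(|\zeta-1|^{-1})$ near $1$ and $O(|\zeta|^{-3})$ at infinity. Hence
\begin{equation}\label{jac}
\int_{\R^2}|a_1\wedge a_2|\le C\|F\|_{L^1}^2 .
\end{equation}

Finally we use the algebraic identity $|\nabla v|^4=16|\phi(v)|^2+4|\partial_1v\wedge\partial_2v|^2$. On $B_1$ we have $a=\nabla v-b$, and so
\[
|\nabla v|^2\le4|\phi(v)|+2|\partial_1v\wedge\partial_2v|\le4|\phi(v)|+2|a_1\wedge a_2|+2|b||\nabla v|+|b|^2 .
\]
It follows that $|\nabla v|^2\le8|\phi(v)|+4|a_1\wedge a_2|+6|b|^2$, which we integrate over $B_1$.
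\end{proof}

\subsection{The energy identity}

\begin{proposition}\label{bubbles}
Let $u_k:\overline D\to N$ be smooth maps of bounded energy which converge in $C^1_{\on{loc}}(\overline D\setminus\{0\})$ to a smooth harmonic map $u_\infty$ on $\overline D$. Assume \textup{(A)}, \textup{(B)} and \textup{(C)}. Then a subsequence has bubbles $(\gamma^j,\omega^j)$, $1\le j\le J$, with pairwise separated scales, such that
\[
E(u_k,D)\to E(u_\infty,D)+\sum_{j=1}^JE(\omega^j).
\]
\end{proposition}

\begin{proof}
Let $f_k$ be bounded in $L^2(D)$ and extended by zero. We say that $f_k$ \emph{vanishes at} $\gamma$ if $r_kf_k\circ\gamma_k\to0$ in $L^1_{\on{loc}}(\R^2)$. This rescaling preserves the $L^2$ norm. Hence convergence to zero almost everywhere implies vanishing, and vanishing implies $r_k|f_k|\circ\gamma_k\rightharpoonup0$ weakly in $L^2(\R^2)$.

\smallskip
\noindent\underline{Step 1:} \emph{Subtracting bubbles.}
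Let $(\gamma^j,\omega^j)$, $1\le j\le J$, be any family of bubbles of a subsequence with pairwise separated scales, possibly empty. Put $\omega^0=u_\infty$ and $\gamma^0_k=\on{id}$. We count $\gamma^0$ as an additional scale; it is separated from all others. Define
\[
\omega_k^j=\omega^j\circ(\gamma_k^j)^{-1},\qquad v_k=u_k-\sum_{j=0}^J\omega_k^j .
\]
We make two observations.
\begin{itemize}
\item[(i)] $\nabla(u_k-\omega_k^j)$ vanishes at $\gamma^j$.
\item[(ii)] $\nabla\omega_k^j$ vanishes at every scale $\gamma$ separated from $\gamma^j$.
\end{itemize}
The first holds by convergence almost everywhere. In the second, the rescaled gradient is bounded by $t_kW(c_k+t_kx)$, where $W=|\nabla\omega^j|\in L^2$, $t_k=r_k/r_k^j$ and $c_k=(x_k-x_k^j)/r_k^j$. By density we may replace $W$ by a bounded function with compact support. The integral over a fixed disc is then at most $C\min\{t_k,1/t_k\}$, and it is zero if $|c_k|>C(1+t_k)$. So it tends to zero by \eqref{sep}.

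By (i) and (ii), $\nabla v_k$ vanishes at each of $\gamma^0,\dots,\gamma^J$. Rescaling by $\gamma^j$ and testing against $|\nabla\omega^j|$, we see that $|\nabla v_k||\nabla\omega_k^j|$ and $|\nabla\omega_k^i||\nabla\omega_k^j|$, $i\ne j$, tend to zero in $L^1(D)$. Now let $Q(y,p)$ be a quadratic form in $p$ whose coefficients are continuous in $y\in N$. Then
\begin{equation}\label{split}
Q(u_k,\nabla u_k)-Q(u_k,\nabla v_k)-\sum_{j=0}^JQ(\omega_k^j,\nabla\omega_k^j)\to0\quad\text{in }L^1(D).
\end{equation}
Indeed, the mixed terms in the expansion of $Q(u_k,\nabla u_k)$ tend to zero, and so does $Q(u_k,\nabla\omega_k^j)-Q(\omega_k^j,\nabla\omega_k^j)$, by dominated convergence after rescaling by $\gamma^j$.

We use \eqref{split} three times. With $Q=|p|^2$ it gives
\begin{equation}\label{en}
E(u_k,D)=E(v_k,D)+E(u_\infty,D)+\sum_{j=1}^JE(\omega^j)+o(1).
\end{equation}
With $Q=\phi$, property (C) and the conformality of harmonic spheres give
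\begin{equation}\label{conf}
\|\phi(v_k)\|_{L^1(D)}\to0 .
\end{equation}
With $Q=\Gamma$, equation \eqref{PS} and the harmonicity of the $\omega_k^j$ give
\begin{equation}\label{eqv}
\Delta v_k=\Gamma(u_k,\nabla v_k)+h_k'+\on{div}X_k,\qquad\|h_k'\|_{L^1(D)}+\|X_k\|_{L^2(D)}\to0 .
\end{equation}

Each bubble has energy at least $\delta_0$, so \eqref{en} bounds $J$ independently of the subsequence. We fix a subsequence and a family for which $J$ is as large as possible. By \eqref{en} it remains to prove the following.

\smallskip
\noindent\underline{Step 2:} \emph{$E(v_k,D)\to0$.}
Suppose not. Then $E(v_k,D)>2\delta$ along a subsequence, where $\delta>0$ may be taken as small as we wish. By continuity there are $x_k$ and $r_k>0$ with
\[
E(v_k,B_{r_k}(x_k)\cap D)=\max_{x\in\R^2}E(v_k,B_{r_k}(x)\cap D)=\delta .
\]
For every $s>0$ we have $E(v_k,D\setminus B_s)\to0$. Thus, for large $k$, we have $r_k<s$ and $B_{r_k}(x_k)$ meets $B_s$. So $\gamma_k(x)=x_k+r_kx$ is a scale.

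The map $\tilde v_k=v_k\circ\gamma_k$ has energy $\delta$ on $B_1$ and, by covering with unit discs, at most $C\delta$ on $B_2$. The norms in \eqref{conf} and \eqref{eqv} are invariant under rescaling, and $|\Gamma(y,p)|\le C|p|^2$. Lemma \ref{key} therefore yields
\[
\delta\le C\delta^2+C\|\nabla\tilde v_k\|_{L^1(B_2)}^2+o(1),
\]
with $C$ depending only on $N$. Choosing $\delta<1/C$, we conclude that $\nabla v_k$ does not vanish at $\gamma$ along any subsequence.

It follows that $\gamma$ is separated from every $\gamma^j$. Otherwise the quantities $t_k$, $1/t_k$ and $c_k$ of Step 1 would be bounded along a subsequence, and the vanishing of $\nabla v_k$ at $\gamma^j$ would imply its vanishing at $\gamma$. By (ii), all the $\nabla\omega_k^j$ vanish at $\gamma$, so $\nabla u_k$ does not vanish at $\gamma$ along any subsequence. Hence the limit of $u_k\circ\gamma_k$ provided by (B) is non-constant. This is a further bubble, contradicting the maximality of $J$.
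\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Proposition \ref{bubbles} to each of the $l$ discs in turn. This gives bubbles satisfying \eqref{sep}. As the convergence is smooth outside the discs, we get $E(u_k)\to E(u_\infty)+\sum_{i,j}E(\omega^{i,j})$. By Lemma \ref{radius},
\[
E_{\alpha_k}(u_k)-E(u_k)-\on{vol}(M)=\int_M(w_k-1)e_k\,dv_g\to0,
\]
and \eqref{id} follows. If $r_k$ is the radius of a bubble, then $r_k\|du_k\|_{L^\infty}\ge c$ for large $k$, since the limit is non-constant. Lemma \ref{radius} gives $r_k\ge c\rho_k$, and so $1\le r_k^{1-\alpha_k}\le c^{1-\alpha_k}\exp\theta_k\to1$. This is \eqref{rad}.
\end{proof}

\section{The biharmonic approximation}

Choose $\eps_k\to0$ realizing the lower limit in \eqref{entbi}, and put $\xi_k=\Delta_gu_k$. In particular $\eps_k\|\xi_k\|_{L^2}^2\to0$. The Euler-Lagrange equation is
\begin{equation}\label{ELbi}
\Delta_g(u_k-\eps_k\xi_k)\perp T_{u_k}N .
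\end{equation}

\subsection{Small energy estimates and blow-up limits}
Theorem \ref{SUthm}(a) is replaced by Corollary 2.10 of \cite{L06}. We write the smallness of $\eps$ required there in scale invariant form.

\begin{theorem}\label{Lthm}
There are $\delta_1>0$ and, for each $m\ge1$, constants $c_m,C_m>0$ such that the following holds. If $u$ is a smooth critical point of $E_\eps$, $r\le c_m$, $\eps\le c_mr^2$ and $E_\eps(u,B_{32r}(x))<\delta_1$, then
\[
r^m\|\nabla_g^mu\|_{L^\infty(B_r(x))}\le C_mE_\eps(u,B_{32r}(x))^{1/2}.
\]
\end{theorem}

\begin{lemma}\label{radiusbi}
We have $\sqrt{\eps_k}\,\|du_k\|_{L^\infty}\to0$ and $\eps_k\|d\xi_k\|_{L^2}\to0$.
\end{lemma}

\begin{proof}
Since $N$ is bounded, the Gagliardo-Nirenberg inequality and the $L^2$ estimate for $\Delta_g$ give $\|du_k\|_{L^4}^2\le C(1+\|\xi_k\|_{L^2})$. Fix a large number $L$ and let $r=L\sqrt{\eps_k}$. By H\"older's inequality, for all $x\in M$,
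\[
E_{\eps_k}(u_k,B_{32r}(x))\le CL\sqrt{\eps_k}\,(1+\|\xi_k\|_{L^2})+\eps_k\|\xi_k\|_{L^2}^2\to0 .
\]
Theorem \ref{Lthm} with $m=1$ gives the first claim. Taking $m=3$ and summing over a cover with bounded overlap, we get $\eps_k^2\|d\xi_k\|_{L^2}^2\le C\eps_k^2r^{-4}=CL^{-4}$ for large $k$, with $C$ independent of $L$. The second claim follows because $L$ is arbitrary.
\end{proof}

We repeat the covering argument of section 2.1 with the energy measures of $E_{\eps_k}$. A subsequence converges weakly in $W^{1,2}$, and smoothly away from finitely many points, to a smooth harmonic map $u_\infty$. We choose the discs $D$ as before. Property (A) holds with $Z_k=-\eps_k\nabla\xi_k$, by \eqref{ELbi} and Lemma \ref{radiusbi}.

For (B) we distinguish two cases. If $r_k/\sqrt{\eps_k}$ is bounded along a subsequence, then a subsequence of $u_k\circ\gamma_k$ converges in $C^1_{\on{loc}}$ to a constant, by Lemma \ref{radiusbi}. Otherwise $\eps_k/r_k^2\to0$, and the covering argument applies to $u_k\circ\gamma_k$, using Theorem \ref{Lthm} with $m=1,2$. This proves (B). It also shows that $\eps_k/r_k^2\to0$ for every bubble.

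\subsection{The Hopf differential and the energy identity}

\begin{proof}[Proof of Theorem \ref{mainbi}]
Omitting the index $k$, we have by \eqref{ELbi}
\[
0=2(u-\eps\xi)_{z\bar z}\cdot u_z=\big(\phi(u)-2\eps\,\xi_z\cdot u_z\big)_{\bar z}+2\eps\,\xi_z\cdot u_{z\bar z}.
\]
Since $u_{z\bar z}=\frac14\lambda\xi$, this is \eqref{dbar} for
\[
\psi_k=\phi(u_k)-2\eps_k\,\partial_z\xi_k\cdot\partial_zu_k,\qquad\tau_k=\eps_k|\xi_k|^2 .
\]
With $\rho_k=\sqrt{\eps_k}$, the three terms in \eqref{small} are bounded by constant multiples of
\[
\eps_k\|d\xi_k\|_{L^2},\qquad\sqrt{\eps_k}\|\xi_k\|_{L^2}\cdot\eps_k\|d\xi_k\|_{L^2},\qquad\eps_k\log(1/\eps_k)\|\xi_k\|_{L^2}^2 .
\]
These tend to zero by Lemma \ref{radiusbi} and the choice of $\eps_k$, so Lemma \ref{hopf} gives (C). Proposition \ref{bubbles}, applied to each disc, yields bubbles satisfying \eqref{sep} and $E(u_k)\to E(u_\infty)+\sum_{i,j}E(\omega^{i,j})$. The first statement in \eqref{idbi} was proved in section 3.1. The second follows from $E_{\eps_k}(u_k)-E(u_k)=\eps_k\|\xi_k\|_{L^2}^2\to0$.
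\end{proof}

\end{document}
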